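# A Short Proof that the Mean Curvature Flow Smooths Lipschitz Submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

M.-T. Wang showed that a compact submanifold with small local Lipschitz norm, in any codimension, is the initial value of a smooth mean curvature flow. We give a short proof of this theorem. A sphere barrier confines the flow to a thin slab, and Taylor's formula along a geodesic then improves the bound $t|A|^2\le 1$ to a strictly better one. The argument needs no estimate for the evolving slope, no monotonicity formula, no blow-up and no Schauder or heat kernel estimate. We also show that the solution is embedded and converges, as $t\to0$, to a homeomorphism onto the initial submanifold.

## 1 Introduction

Let $M$ be a closed $n$-dimensional manifold. A family of immersions $F_t=F(\cdot,t):M\to\mathbb R^{n+m}$ moves by mean curvature when

$$\frac{d}{dt}F=H=\Delta F. \tag{1.1}$$

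Here $H$ is the trace of the second fundamental form $A$, and $\Delta$ is the Laplacian of the induced metric $g_t$.

Ecker and Huisken [5] solved (1.1) starting from Lipschitz hypersurfaces. In higher codimension, the Lipschitz minimal cone of Lawson and Osserman [13] indicates that the slope must be restricted. Wang [16] proved that a small slope suffices. We prove his theorem in the following form. The $K$ local Lipschitz condition is recalled in §5.

**Theorem A** *There are constants $0<K<1$ and $c>0$, depending only on $n$ and $m$, with the following property. Let $\Sigma\subset\mathbb R^{n+m}$ be a compact $n$-dimensional Lipschitz submanifold satisfying the $K$ local Lipschitz condition with radius $r_0$, and let $T=cr_0^2$. Then there are a closed smooth manifold $M$ and a continuous map $F:M\times[0,T]\to\mathbb R^{n+m}$ such that*

1. *$F_0$ is a homeomorphism onto $\Sigma$;*
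2. *on $(0,T]$, $F$ is a smooth mean curvature flow of embeddings, with $t|A|^2\le1$.*

As in [16], the value of $K$ is not specified, and we do not try to optimize it.

The difficulty is to bound the curvature of smooth approximating flows. Wang computes the evolution of the Jacobian of a projection, patches the local projections into one $n$-form, and uses the result as a weight in a localized maximum principle for $|A|^2$. Other approaches have appeared since. Koch and Lamm [12] treat entire graphs by heat kernel estimates and a fixed point argument; see [4, 7] for recent work in this direction. Ilmanen, Neves and Schulze [11] prove a pseudolocality theorem for graphs of small slope, using Huisken's monotonicity formula and White's regularity theorem [17].

The closest work to ours is that of Hershkovits [8, 9], who proves existence and uniqueness for Reifenberg flat sets. He bounds the slope by interpolating between height and curvature along geodesics. He then improves the curvature by a Schauder-type estimate for graphs, which in higher codimension relies on [16], and iterates over scales.

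We interpolate one derivative higher, and this makes the graphical estimate and the iteration unnecessary. Suppose the initial submanifold is $\delta$-flat at all small scales and $t|A|^2\le1$ up to time $t$. A barrier placed at the large scale $\sqrt{t/\delta}$ shows that every piece of size $\sqrt t$ lies in a slab of thickness $C\sqrt{\delta t}$. The curvature bound gives $|\nabla A|\le C/t$. Taylor's formula then gives $\sqrt t\,|A|\le C\delta^{1/6}$, so $t|A|^2$ can never reach $1$.

The ingredients are classical. The barrier goes back to Brakke [2] and is used in [5, 16], and the interpolation inequality is of Landau–Kolmogorov type. Our contribution is the observation that together they give the whole estimate (Lemma 3.1, Lemma 4.1 and Proposition 4.1). The rest of the paper proves embeddedness and gives the details of the approximation and the limit, which are only outlined in [16].

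## 2 Preliminaries

Constants denoted by $C$ depend only on $n$ and $m$. The open ball with center $p$ and radius $s$ is $B_p(s)$. The letter $Q$ always denotes an orthogonal projection of $\mathbb R^{n+m}$ of rank $m$, so $|Q(y-p)|$ is the distance from $y$ to an $n$-plane through $p$. We write $d_t$ for the distance of $g_t$, with $d_t=\infty$ between different components.

We use the standard theory of smooth flows of closed manifolds [1, 15]. Every smooth immersion has a flow on a maximal interval $[0,T_{\max})$, and $|A|$ is unbounded if $T_{\max}<\infty$. Along the flow,

$$\Big(\frac d{dt}-\Delta\Big)\big(|F-p|^2+2nt\big)=0,\qquad \frac d{dt}g=-2\langle H,A\rangle \tag{2.1}$$

for every $p\in\mathbb R^{n+m}$. Since $|H|\le\sqrt n\,|A|$, a bound $\sqrt t\,|A|\le\eta$ implies

$$|F_t(x)-F_s(x)|\le 2\sqrt n\,\eta\,|\sqrt t-\sqrt s|. \tag{2.2}$$

A unit speed geodesic $\gamma$ of $g_t$, regarded as a curve in $\mathbb R^{n+m}$, satisfies

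$$\gamma''=A(\gamma',\gamma'),\qquad |\gamma'''|\le|\nabla A|+|A|^2. \tag{2.3}$$

The next two lemmas are also standard. Both assume the curvature bound that we have to prove.

**Lemma 2.1** *If a smooth flow satisfies $t|A|^2\le1$ on $M\times[0,T]$, then $t^{k+1}|\nabla^kA|^2\le C_k(n,m)$ there for every $k\ge1$.*

*Proof.* These are the usual higher derivative estimates [1], applied on $[t/2,t]$ after scaling to $t=1$. Only $k=1$ enters our curvature estimate, and we recall its proof. For some $b=b(n,m)$,

$$\Big(\frac d{dt}-\Delta\Big)|A|^2\le-2|\nabla A|^2+b|A|^4,\qquad \Big(\frac d{dt}-\Delta\Big)|\nabla A|^2\le b|A|^2|\nabla A|^2 .$$

Hence $G=t^2|\nabla A|^2+(b+2)t|A|^2$ satisfies

$$t\Big(\frac d{dt}-\Delta\Big)G\le(b+2)\big(1+b-t^2|\nabla A|^2\big).$$

At a positive maximum of $G$ we get $t^2|\nabla A|^2\le1+b$. Thus $G\le2b+3$. □

**Lemma 2.2** *Let $F^j:M_j\times[0,T]\to\mathbb R^{n+m}$ be smooth flows of closed $n$-manifolds with $t|A|^2\le1$. Suppose their images lie in a fixed ball and their volumes at time $T$ are uniformly bounded. Then, along a subsequence, the $M_j$ can be identified with one closed manifold $M$ so that $F^j$ converges uniformly on $M\times[0,T]$ and smoothly on compact subsets of $M\times(0,T]$. The limit is a mean curvature flow for $t>0$.*

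*Proof.* A sequence of closed immersions into a fixed ball, with uniform bounds on the volume and on each $|\nabla^kA|$, $k\ge0$, has a subsequence that converges smoothly to a closed immersion after reparametrization [3, Theorem 1.3]. By Lemma 2.1 this applies to $F^j_T$. Use the same reparametrizations at all times.

Fix $\tau>0$ and integrate the equation for $g$ in (2.1) backwards from $T$. By Lemma 2.1, the metrics are uniformly equivalent on $[\tau,T]$ and, inductively, have bounded derivatives of each order in fixed charts. The Gauss formula and (1.1) then bound all derivatives of $F^j$ on $[\tau,T]$. The Arzelà–Ascoli theorem gives smooth convergence for $t>0$, and (2.2) gives uniform convergence up to $t=0$. □

## 3 Local height estimates

**Definition 3.1** *A compact set $X\subset\mathbb R^{n+m}$ is $(\delta,R)$-flat if, for every $p\in X$ and $0<s\le R$, there is a $Q$ such that*

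$$|Q(y-p)|\le\delta s\quad\text{for all }y\in X\cap B_p(s).$$

The following lemma requires no information about the curvature.

**Lemma 3.1** *Let $F$ be a smooth flow on $[0,t]$ such that $F_0(M)$ is $(\delta,R)$-flat and $0<t\le\delta R^2$. For every $p\in F_0(M)$ there is a $Q$ such that, on all of $M$,*

$$|Q(F_t-p)|\le\sqrt{\delta t}\,\Big(1+2n+\frac{|F_t-p|^2}{t}\Big).$$

*Proof.* Take the $Q$ given by Definition 3.1 for $s=\sqrt{t/\delta}\le R$. Then

$$|Q(F_0-p)|\le\delta s+\frac{|F_0-p|^2}{s}.$$

Indeed, the first term suffices where $|F_0-p|<s$, and the second suffices elsewhere. For a unit vector $a$, consider

$$\langle Q(F_\tau-p),a\rangle-\delta s-\frac{|F_\tau-p|^2+2n\tau}{s},\qquad 0\le\tau\le t.$$

This function solves the heat equation, by (1.1) and (2.1), and is nonpositive at $\tau=0$. By the maximum principle it is nonpositive at $\tau=t$. Now maximize over $a$. □

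## 4 Curvature estimates

From now on $\eta=\frac1{5\sqrt n}$. Part (i) of the next lemma is the main step. Part (ii) will give embeddedness.

**Lemma 4.1** *There is a $\delta=\delta(n,m)>0$ with the following property. Let $F$ be a smooth flow on $[0,t]$ such that $F_0(M)$ is $(\delta,R)$-flat and $0<t\le\delta R^2$. Suppose $\tau|A|^2\le1$ at all times $\tau\le t$. Then, at time $t$:*

*(i) $\sqrt t\,|A|\le\eta$;*

*(ii) no chord $F_t(y)-F_t(x)$ of length $\sqrt t$ is normal to the immersion at $x$.*

*Proof.* Scale so that $t=1$, and write $\delta=h^6$ with $h\le1$. Fix $x\in M$ and let $p=F_0(x)$. By (2.2), $|F_1(x)-p|\le2\sqrt n$. Lemma 3.1 therefore provides a $Q$ with

$$|Q(F_1(y)-F_1(x))|\le Ch^3\quad\text{whenever }|F_1(y)-F_1(x)|\le1. \tag{4.1}$$

Let $v$ be a unit tangent vector at $x$, and let $\gamma$ be the geodesic with initial velocity $v$. By (2.3) and Lemma 2.1, $|\gamma'''|\le C$. Apply (4.1) to the two points $\gamma(\pm h)$. Taylor's formula gives

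$$\Big|\pm h\,Qv+\frac{h^2}2\,QA(v,v)\Big|\le Ch^3 .$$

Subtracting and adding, we obtain

$$|Qv|\le Ch^2,\qquad |QA(v,v)|\le Ch. \tag{4.2}$$

For small $h$, the first inequality gives $|Qw|\le|w|/4$ for every tangent vector $w$ at $x$. We claim that

$$|\nu|\le2|Q\nu|\quad\text{for every normal vector }\nu\text{ at }x. \tag{4.3}$$

The projection $P=I-Q$ satisfies $|Pw|\ge\frac34|w|$ on the tangent space, so it maps that space onto $\ker Q$. Write $P\nu=Pw$ with $w$ tangent. Then

$$|P\nu|^2=\langle\nu,Pw\rangle=-\langle\nu,Qw\rangle\le\tfrac13|\nu||P\nu|,$$

and (4.3) follows.

By (4.2) and (4.3), $|A(v,v)|\le Ch$ for every unit $v$. Hence $|A|\le Ch$ by polarization. By (4.1) and (4.3), a chord of length $1$ that is normal at $x$ would force $1\le Ch^3$. Both assertions follow once $h$ is small. □

We fix this $\delta$ for the rest of the paper.

**Proposition 4.1** *Let $F_0$ be a smooth immersion of a closed manifold with $(\delta,R)$-flat image. Then its flow exists on $[0,\delta R^2]$ and satisfies $\sqrt t\,|A|\le\eta$ there.*

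*Proof.* The function $t\max_M|A|^2$ is continuous and vanishes at $t=0$. If it reached $1$ for the first time at some $t\le\delta R^2$, Lemma 4.1(i) would make it at most $\eta^2<1$ at that time. So it stays below $1$. Consequently $T_{\max}>\delta R^2$, and Lemma 4.1 applies at every $t\in(0,\delta R^2]$. □

Embeddedness is not preserved in general when $m>1$. Here it follows by minimizing the distance between pairs of points, a device familiar from the curve shortening flow [10].

**Proposition 4.2** *Suppose in addition that $F_0$ is an embedding. Then, for $0<t\le\delta R^2$,*

$$d_t(x,y)\le\tfrac32|F_t(x)-F_t(y)|\quad\text{whenever }|F_t(x)-F_t(y)|<\sqrt t. \tag{4.4}$$

*Proof.* By (2.3), a geodesic of length $\ell$ has endpoints at least $\ell-\frac12\ell^2\max|A|$ apart. Since $\sqrt t\,|A|\le\frac15$, the inequality in (4.4) holds whenever $d_t(x,y)\le2\sqrt t$. It remains to show that the set

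$$\mathcal B=\big\{(x,y,t):\ 0<t\le\delta R^2,\ \ |F_t(x)-F_t(y)|\le\sqrt t,\ \ d_t(x,y)\ge2\sqrt t\,\big\}$$

is empty. By what we have just shown, $d_t(x,y)>2\sqrt t$ on $\mathcal B$.

The flow is smooth up to $t=0$, so $|A|$ is bounded. Thus the inequality in (4.4) also holds whenever $d_t(x,y)\le\ell_0$, for some $\ell_0>0$ independent of $t$. As $F_0$ is injective, pairs with $d_t(x,y)\ge\ell_0$ have images a definite distance apart for small $t$. Hence $\mathcal B$ contains no points with small $t$, and so it is compact.

Suppose $\mathcal B$ is not empty, and choose $(x,y,t)\in\mathcal B$ with $t$ least. Every $x'$ near $x$ has $d_t(x',y)>2\sqrt t$. It must then satisfy $|F_t(x')-F_t(y)|\ge\sqrt t$, since otherwise $(x',y,t')\in\mathcal B$ for $t'$ slightly less than $t$. So $|F_t(\cdot)-F_t(y)|$ has a local minimum at $x$, with value $\sqrt t$. The chord is therefore normal at $x$, contrary to Lemma 4.1(ii). □

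## 5 Proof of Theorem A

The hypothesis of the theorem is the one introduced in [16].

**Definition 5.1** *Let $0<K<1$ and $r_0>0$. A compact $n$-dimensional submanifold $\Sigma$ without boundary satisfies the $K$ local Lipschitz condition with radius $r_0$ if each $q\in\Sigma$ lies on an affine $n$-plane $L_q$ over which $\Sigma\cap B_q(r_0)$ is the graph of a Lipschitz map $f_q$ with*

$$\det\big(I+(df_q)^Tdf_q\big)^{-1/2}>K\quad\text{almost everywhere.}$$

*Proof of Theorem A.* Put $\epsilon=\sqrt{K^{-2}-1}$, so that $df_q$ has operator norm at most $\epsilon$. We take $K$ close to $1$, and in particular $\epsilon\le1$. Let $d$ be the distance function of $\Sigma$. The only property of $\Sigma$ that we need is this: for every $q\in\Sigma$ and $0<s\le r_0/4$ there is a $Q$ with

$$\big|\,d(y)-|Q(y-q)|\,\big|\le2\epsilon s\quad\text{for all }y\in B_q(s). \tag{5.1}$$

To check it, place $q$ at the origin, let $\ker Q=L_q$, and write $y=(y',y'')$ with $y''=Qy$. The domain of $f_q$ is open, by invariance of domain, and $|f_q(y')|\le\epsilon|y'|$ on any disc about $0$ contained in it. The largest such open disc has radius at least $r_0/2$. Otherwise the graph over it would have its closure in $\Sigma\cap B_0(r_0)$, and the disc could be enlarged.

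For $y\in B_0(s)$ we now have $d(y)\le|y''-f_q(y')|\le|y''|+\epsilon s$. A point $z\in\Sigma$ nearest to $y$ has $|z|<2s$, so $|y''|\le d(y)+|z''|\le d(y)+2\epsilon s$. This proves (5.1).

We approximate $\Sigma$ by the valley of its mollified squared distance function. Defining a manifold in this way from an approximate squared distance is an idea of Fefferman, Mitter and Narayanan [6]. A related construction, due to Kleiner and Lott, is used in [9, §2.1].

**Lemma 5.1** *If $\epsilon$ is small enough in terms of $n$ and $m$, then for every $0<\rho\le r_0/40$ there is a closed smooth embedded $n$-dimensional submanifold $S_\rho$ that is $(C\epsilon,r_0/8)$-flat and lies within Hausdorff distance $C\epsilon\rho$ of $\Sigma$.*

*Proof.* Scale so that $\rho=1$. Fix a smooth even function $\chi$ on $\mathbb R^{n+m}$, supported in the unit ball and with integral $1$. Put $\Phi=\chi*(d^2/2)$.

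Take any $q\in\Sigma$ as the origin, let $Q$ be given by (5.1) with $s=10$, and write $y=(y',y'')$ as before. Then $\big|d^2-|Qy|^2\big|\le C\epsilon$ on $B_0(10)$. Convolution with $\chi$ changes $|Qy|^2$ only by a constant. Putting the derivatives on $\chi$, we get

$$\|D\Phi-Qy\|_{C^2(B_0(9))}\le C\epsilon .$$

So wherever $d<9$, the Hessian $D^2\Phi$ has $m$ eigenvalues near $1$ and $n$ eigenvalues near $0$. Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors with eigenvalues near $1$, and define

$$V=\Pi\,D\Phi,\qquad S=\{y:\ d(y)<1,\ V(y)=0\}.$$

These definitions do not involve $q$. The spectral projection is a smooth function of a symmetric matrix near $Q$, so

$$\|\Pi-Q\|_{C^1(B_0(9))}+\|V-Qy\|_{C^1(B_0(9))}\le C\epsilon .$$

In particular $Q$ is injective on the range of $\Pi$. In $B_0(9)$ the equation $V=0$ is thus equivalent to

$$y''=E(y',y''),\qquad\text{where } E=Q(y-V)\ \text{ and }\ \|E\|_{C^1(B_0(9))}\le C\epsilon .$$

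For $|y'|<4$, the map $E(y',\cdot)$ is a contraction of the ball $\{|y''|\le4\}$ into itself. By the implicit function theorem, its fixed point $u(y')$ is smooth, with $|u|+|Du|\le C\epsilon$. By (5.1), $d\le C\epsilon\le\frac12$ on the graph of $u$. Therefore

$$S\cap\{|y'|<4,\ |y''|<4\}=\operatorname{graph}u. \tag{5.2}$$

Every point of $S$ lies within distance $1$ of some $q\in\Sigma$. So (5.2) shows that $S$ is a smooth embedded submanifold on which $d\le C\epsilon$. It is compact, being the zero set of $V$ in $\{d\le\frac12\}$. The point $(0,u(0))\in S$ is within $C\epsilon$ of $q$, which completes the Hausdorff estimate.

To prove flatness, let $p\in S$, choose $q\in\Sigma$ with $|p-q|\le C\epsilon<1$, and let $y\in S\cap B_p(s)$. If $s\le1$, then $p$ and $y$ lie on the graph (5.2), and $|Q(y-p)|\le C\epsilon s$. If $1<s\le r_0/8$, take instead the $Q$ given by (5.1) for $B_q(2s)$. Then

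$$|Q(y-p)|\le d(y)+4\epsilon s+|p-q|\le C\epsilon s .$$

Thus $S_\rho=S$ has the required properties. □

Now fix $K=K(n,m)$ so that Lemma 5.1 applies and its flatness constant $C\epsilon$ is at most $\delta$. Set $T=\delta r_0^2/64$, and let $F^j$ be the flow of $S_{\rho_j}$, where $\rho_j\to0$. By Propositions 4.1 and 4.2, these flows exist on $[0,T]$ and satisfy $\sqrt t\,|A|\le\eta$ and (4.4).

By (2.2) their images lie in a fixed ball. Cover it by finitely many open balls of radius $\sqrt T/2$. By (4.4), the preimage of each of these under $F_T^j$ has intrinsic diameter at most $2\sqrt T$. The Gauss equation and volume comparison then bound the volumes at time $T$ uniformly.

Lemma 2.2 yields a continuous limit $F:M\times[0,T]\to\mathbb R^{n+m}$ that is a smooth mean curvature flow for $t>0$. The bounds $\sqrt t\,|A|\le\eta$, (2.2) and (4.4) pass to the limit. By (4.4), $F_t$ is injective, hence an embedding, for each $t>0$. Uniform convergence at $t=0$ and Lemma 5.1 give $F_0(M)=\Sigma$.

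It remains to see that $F_0$ is injective. Suppose $F_0(x)=F_0(y)$. Then (2.2) gives $|F_t(x)-F_t(y)|\le\frac45\sqrt t$, so $d_t(x,y)\le2\sqrt t$ by (4.4). On the other hand, (2.1) gives

$$\frac d{dt}g\le2\sqrt n\,|A|^2g\le\frac2{25t}\,g .$$

Hence

$$d_T(x,y)\le(T/t)^{1/25}d_t(x,y)\le2\,(T/t)^{1/25}\sqrt t .$$

Letting $t\to0$, we find $x=y$. As $M$ is compact, $F_0$ is a homeomorphism onto $\Sigma$. □

We close with a remark on the hypothesis. The projection in (5.1) was allowed to depend on $s$. Suppose $\Sigma$ is a compact set that is $\epsilon$-flat in Reifenberg's two-sided sense at all scales up to $r_0$. Then (5.1) holds, as one sees by using the approximating plane at scale $2s$. The same proof therefore produces a smooth flow starting from such a set, as in [9], and shows that the set is a topological manifold, as in [14]. The uniqueness theorem of [9] is a separate matter and is not addressed here.
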